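# GeV-scale neutrinos: meson interactions at one loop and DUNE event rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy neutrinos lighter than the kaon can be produced in leptonic meson decays and detected through their decay into a pion and a charged lepton. Current predictions for both steps use tree-level operators. We extend the operator coupling a pion or kaon $P$, a charged lepton $\ell$ and a heavy neutrino $N$ to first order in $\alpha$, at leading order in the chiral expansion. Its two Yukawa couplings are no longer in the ratio of the two fermion masses, and the deviation is fixed by a sum rule over the $V-A$ spectral function. We obtain the photon-inclusive widths of $P\to\ell N$ and $N\to\ell P$ in closed form, with all three masses kept, in terms of the measured $P\to\mu\nu$ width. Radiative corrections do not cancel in the ratio of $P\to eN$ to $P\to e\nu$, but raise it by 5%. At the benchmark masses considered, they increase the rate of $N\to\ell\pi$ events from two-body kaon decays at the DUNE near detector by 6–11%.

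## 1 Introduction

Neutrino masses are most simply explained by adding gauge-singlet fermions to the Standard Model (SM) [1]. The resulting heavy neutral leptons (HNLs) take part in weak processes through their mixing $U_{\ell4}$ with the active flavors. If they are lighter than the kaon, a neutrino beam produces them in meson decays, and they may decay visibly inside a near detector.

González-López [2], summarizing the work of Coloma *et al.* [3], presented the effective operators that govern these processes. That work showed that DUNE can reach the mixings of the type-I seesaw in this mass range. The operators were derived at tree level, as were those in other compilations [4,5]. Recent progress has concerned QCD corrections to inclusive widths [6] and multi-hadron final states [7], while the two-body widths have kept their lowest-order form. Peak searches rescale the SM leptonic width by Shrock's kinematic factor, on the premise that the dominant radiative corrections cancel in the ratio [8].

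For massless neutrinos, the electromagnetic corrections to $P\to\ell\nu$ are well known [9–12]. To our knowledge they have not been obtained for an HNL, in either production or decay. They cannot be inferred from the massless case. A massive neutrino brings in a second chiral coupling, which is renormalized differently from the first, and its decay has two charged particles in the final state.

In this work we derive the one-loop operator, compute both widths, and apply them to DUNE. Three ingredients come from earlier work:

- The strategy of splitting the amplitude into point-like and structure-dependent parts, and normalizing to $P\to\mu\nu$, follows Refs. [9,11].
- The sum rule that we encounter is the one Descotes-Genon and Moussallam [13] found for the chiral coupling $X_3$ of Knecht *et al.* [10].
- The point-like loop integrals also occur in QCD corrections to squark decays [14].

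We rederive the last two in the form needed here. The new results are the matching for a massive neutrino, the widths in Eqs. (7)–(9), and their consequences for HNL searches.

## 2 Effective meson interactions at one loop

Let $P=\pi,K$ have mass $m_P$, and let $m$ and $M$ be the masses of the charged lepton and the HNL. The tree-level operator of Refs. [2,3] is

$$
\mathcal O^{(0)}=i\sqrt2\,G_FU_{\ell4}Vf_P\;\bar\ell\,(mP_L-MP_R)\,N\,P^-+\text{h.c.},\tag{1}
$$

where $V$ is the CKM element. We count all three masses as $O(p)$. We keep every correction of relative order $\alpha$ and neglect those of order $\alpha p^2/m_\rho^2$. This is order $e^2p^2$ in chiral perturbation theory. The results hold for Dirac HNLs, and for each charge channel of Majorana HNLs.

### The operator

Consider first a point-like meson, coupled through $\bar\ell\gamma^\nu P_LN\,D_\nu P^-$. Integration by parts and the field equations, with the photon included, turn this into Eq. (1) with $m$ replaced by the *bare* mass $m_0$. With a Pauli–Villars factor $\Lambda_0^2/(\Lambda_0^2-k^2)$ in the photon propagator,

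$$
m_0=m\left[1-\frac{3\alpha}{4\pi}\left(\ln\frac{\Lambda_0^2}{m^2}+\frac12\right)\right].\tag{2}
$$

We now compare this theory with QCD, for $P^-(p)\to\ell^-(p_1)\bar N(p_N)$. The lepton self-energy is the same in both. Graphs in which the photon does not touch the lepton give a hadronic matrix element proportional to $p^\nu$. They therefore multiply the tree amplitude by a number independent of $m$ and $M$, as does the short-distance coefficient of the Fermi operator.

Only photon exchange between the lepton and the hadron remains. If the tree amplitude is normalized to $f_P\,\bar u\not p\,P_Lv$, this graph is

$$
E=ie^2\!\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{\bar u\,\gamma_\rho(\not p_1-\not k+m)\gamma_\nu P_Lv}{k^2\,(k^2-2k\cdot p_1)}\,H^{\rho\nu}(k,p).\tag{3}
$$

Here $H$ is the matrix element of the time-ordered electromagnetic and weak currents between the meson and the vacuum, with $k_\rho H^{\rho\nu}=f_Pp^\nu$. For a point-like meson,

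$$
H_{\rm pt}^{\rho\nu}=f_P\left[g^{\rho\nu}+\frac{(2p-k)^\rho(p-k)^\nu}{2p\cdot k-k^2}\right].
$$

For $k\sim p$, the difference $H-H_{\rm pt}$ is of order $f_Pp^2/m_\rho^2$, which is beyond our accuracy. For $k\gg p$ we expand the integrand in $p$, $p_1$ and $m$.

The zeroth order is odd in $k$ and integrates to zero. By Lorentz invariance, the terms linear in $p$ are proportional to $\bar u\not p\,P_Lv$, so they give another factor independent of $m$ and $M$. The terms linear in $p_1$ and $m$ need only $H(k,0)$, which the soft-meson theorem relates to the $V-A$ correlator [15]. With $Q^2=-k^2$,

$$
(H-H_{\rm pt})^{\rho\nu}\big|_{p=0}=f_P\,[R(Q^2)-1]\left(g^{\rho\nu}-\frac{k^\rho k^\nu}{k^2}\right),
\qquad R(Q^2)=\int ds\,\frac{s\,\varrho(s)}{s+Q^2}.
$$

The function $\varrho$ is the chiral-limit $V-A$ spectral function without the Goldstone pole. It is normalized so that Weinberg's sum rules read $\int\varrho\,ds=1$ and $\int s\varrho\,ds=0$, and it is the same for pions and kaons. Averaging over the direction of $k$ gives

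$$
\gamma_\rho\left[\frac{\not p_1+m}{k^2}-\frac{2\,k\cdot p_1\not k}{k^4}\right]\gamma_\nu
\left(g^{\rho\nu}-\frac{k^\rho k^\nu}{k^2}\right)\;\to\;
\frac{3m-\frac32\not p_1+\frac32\not p_1}{k^2}=\frac{3m}{k^2}.
$$

The part of $E-E_{\rm pt}$ that is not proportional to the tree amplitude is therefore

$$
-\frac{3\alpha}{4\pi}f_P\,m\,\bar uP_Lv\int_0^\infty\frac{dQ^2}{Q^2}\,\frac{[R(Q^2)-1]\Lambda_0^2}{\Lambda_0^2+Q^2}
\;\longrightarrow\;-\frac{3\alpha}{4\pi}f_P\,m\,\bar uP_Lv\,\ln\frac{\Lambda^2}{\Lambda_0^2}
$$

for large $\Lambda_0$, where

$$
\ln\Lambda^2\equiv\int ds\,\varrho(s)\ln s .\tag{4}
$$

This term changes only the $P_L$ coupling, and it cancels the cutoff dependence of Eq. (2). The remaining divergence of the Yukawa vertex is common to both chiralities, so the ratio of the two couplings is independent of the scheme. The one-loop operator, to be used together with scalar QED, is

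$$
\mathcal O=i\sqrt2\,G_FU_{\ell4}V\hat f_P(\mu_R)\;\bar\ell\,(\hat mP_L-MP_R)\,N\,P^-+\text{h.c.},
\qquad
\hat m=m\left[1-\frac{3\alpha}{4\pi}\left(\ln\frac{\Lambda^2}{m^2}+\frac12\right)\right].\tag{5}
$$

The $\overline{\rm MS}$ coupling $\hat f_P(\mu_R)$ depends on neither the lepton flavor nor $M$. For massless neutrinos, $\Lambda$ could be absorbed into $\hat f_P$. For an HNL it becomes observable.

Saturating Eq. (4) with one vector and one axial resonance, as in Ref. [13], gives

$$
\ln\Lambda^2=\frac{M_A^2\ln M_V^2-M_V^2\ln M_A^2}{M_A^2-M_V^2}.
$$

For $M_V=0.775$ GeV, this yields $\Lambda=0.55$ GeV if $M_A^2=2M_V^2$, and $0.57$ GeV if $M_A=1.23$ GeV. We adopt $\Lambda=0.55\pm0.05$ GeV.

### The widths

Let $\sigma=+1$ label production, $P\to\ell N$, and let $\sigma=-1$ label decay, $N\to\ell^-P^+$. Define

$$
\Sigma=m_P^2+M^2-m^2,\qquad \kappa=\sqrt{\Sigma^2-4m_P^2M^2},\qquad T=m_P^2(m^2+M^2)-(M^2-m^2)^2 .
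$$

The three relative rapidities are given by

$$
\sinh\eta=\frac{\kappa}{2m\,m_P},\qquad \sinh\xi=\frac{\kappa}{2M\,m_P},\qquad \sinh\zeta=\frac{\kappa}{2m\,M}.
$$

They satisfy $\zeta=\eta+\sigma\xi$, $\;\kappa\coth\eta=\sigma(m_P^2+m^2-M^2)$ and $m_P-\sigma me^{\pm\eta}=Me^{\mp\sigma\xi}$. The sign of $T$ is $\sigma$. We also need

$$
\psi(x)=\int_0^x\ln(2\sinh y)\,dy,\qquad
g(x)=2\psi(x)-x\ln(2\sinh x)={\rm Li}_2(e^{-2x})-x\ln(1-e^{-2x})-\frac{\pi^2}{6},
$$

$$
\mathcal G=-\frac\kappa2\,(5m_P^2-3M^2+m^2)+2M^4\xi+2\sigma\eta\left[(m_P^2-M^2)^2+2m^2m_P^2\right].\tag{6}
$$

We show below that each photon-inclusive width equals its tree-level expression, with $f_P\to\hat f_P$, multiplied by $1+\frac\alpha\pi F_\sigma(m_P,m,M)$, where

$$
\begin{aligned}
F_\sigma={}&\coth\eta\left\{\frac{1-\sigma}{2}\pi^2+2\big[g(\eta)+g(\zeta)-\sigma g(\xi)\big]\right\}
+\frac2\kappa\Big[(m_P^2-m^2)\,\xi+\sigma(m_P^2-M^2)\,\eta\Big]\\
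&+4-2\ln\frac{\kappa^2}{m^2m_PM}+\frac34\ln\frac{\mu_R^2}{m^2}+\frac{(m^2+M^2)\,\mathcal G}{4\kappa T}+F_\chi,\\[4pt]
F_\chi={}&-\frac{2m^2m_P^2}{T}\left(\ln\frac m{m_P}+\frac{\sigma\Sigma\,\eta}{\kappa}\right)
-\frac{3m^2\Sigma}{2T}\left(\ln\frac{\Lambda^2}{m^2}+\frac12\right).
\end{aligned}\tag{7}
$$

Dividing by the SM muonic width removes $\hat f_P$, $V$ and $\mu_R$. With $\Delta_\sigma=F_\sigma(m_P,m,M)-F_+(m_P,m_\mu,0)$,

$$
\frac{\Gamma(P\to\ell N(\gamma))}{\Gamma(P\to\mu\nu(\gamma))}
=|U_{\ell4}|^2\,\frac{\kappa\,T}{m_\mu^2(m_P^2-m_\mu^2)^2}\left(1+\frac\alpha\pi\Delta_+\right),\tag{8}
$$

$$
\frac{\Gamma(N\to\ell^-P^+(\gamma))}{\Gamma(P\to\mu\nu(\gamma))}
=|U_{\ell4}|^2\,\frac{m_P^3}{2M^3}\,\frac{\kappa\,|T|}{m_\mu^2(m_P^2-m_\mu^2)^2}\left(1+\frac\alpha\pi\Delta_-\right).\tag{9}
$$

The scale $\Lambda$ is the only hadronic input left in these ratios.

### Virtual photons

We use Feynman gauge and a photon mass $\lambda$. Write $Y=\hat mP_L-MP_R$, and let $\tilde Y$ be the same matrix with $P_L\leftrightarrow P_R$. The vertex graph is

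$$
\frac{\alpha}{4\pi}\int\frac{d^4k}{i\pi^2}\,
\frac{\bar u\,\big[4p\cdot p_1+(k^2-2k\cdot p_1)-2\not p\not k\big]\,Yv}{(k^2-\lambda^2)(k^2-2k\cdot p_1)(k^2-2k\cdot p)} .
$$

Introduce $D(z)=zm^2+(1-z)m_P^2-z(1-z)M^2-i0$ and

$$
J=\int_0^1\frac{dz}{D},\qquad J_1=\int_0^1\frac{z\,dz}{D},\qquad C=\int_0^1\frac{dz}{D}\ln\frac D{\lambda^2}.
$$

The scalar three-point integral is $-C/2$, and the vector one is $-J_1p_1-(J-J_1)p$. Integrating $D'/D$ gives $2M^2J_1=\ln(m^2/m_P^2)+\Sigma J$. The middle term of the numerator gives the two-point function $\ln(\mu_R^2/m_P^2)+2$. The on-shell field factors are

$$
Z_\ell=1-\frac{\alpha}{4\pi}\left(\ln\frac{\mu_R^2}{m^2}+4+2\ln\frac{\lambda^2}{m^2}\right),\qquad
Z_P=1+\frac{\alpha}{2\pi}\ln\frac{\mu_R^2}{\lambda^2}.
$$

Using $\bar u\not p\,Yv=\bar u(mY-M\tilde Y)v$, the complete amplitude becomes

$$
\bar u\left\{Y+\frac{\alpha}{4\pi}\left[(m_P^2+m^2-M^2)(J-C)+2\ln\frac{m^2}{\lambda^2}+\frac32\ln\frac{\mu_R^2}{m^2}\right]Y
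+\frac{\alpha}{2\pi}\,mMJ_1\,\tilde Y\right\}v .\tag{10}
$$

The decay amplitude follows by crossing.

The roots of $D$ are $z_\pm=(m_P/M)e^{\pm\xi}$. The substitution $e^{2x}=(z_+-z)/(z_--z)$ gives $D=\kappa^2/(4M^2\sinh^2x)$ and $dz/D=2\,dx/\kappa$. In production it maps $[0,1]$ onto $[\xi,\zeta]$.

In decay the roots lie inside $[0,1]$. We then integrate over the whole real line and subtract the two tails, which map onto $[0,\xi]$ and $[-\zeta,0]$. The whole line follows from expanding

$$
\int_{-\infty}^{\infty}D^{\epsilon-1}dz=\frac{\sqrt\pi\,\Gamma(\frac12-\epsilon)}{M\,\Gamma(1-\epsilon)}\left(-\frac{\kappa^2}{4M^2}-i0\right)^{\epsilon-1/2}
$$

to first order in $\epsilon$. It contributes $0$ to ${\rm Re}\,J$ and $2\pi^2/\kappa$ to ${\rm Re}\,C$. In both channels, therefore,

$$
{\rm Re}\,J=\frac{2\sigma\eta}{\kappa},\qquad
{\rm Re}\,C=\frac{4\sigma}{\kappa}\left[\eta\ln\frac{\kappa}{M\lambda}-\psi(\zeta)+\sigma\psi(\xi)\right]+\frac{(1-\sigma)\pi^2}{\kappa}.
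$$

For a vertex $aP_L+bP_R$, the spin sum is $\sigma[(a^2+b^2)(m_P^2-m^2-M^2)-4abmM]$, which equals $|T|$ at tree level. The $\tilde Y$ term of Eq. (10) and the shift $\hat m-m$ then give the first and second terms of $F_\chi$, respectively. The total virtual contribution to $F_\sigma$ is

$$
F_V=\coth\eta\left[\frac{1-\sigma}{2}\pi^2+\eta-2\eta\ln\frac{\kappa}{M\lambda}+2\psi(\zeta)-2\sigma\psi(\xi)\right]
+\ln\frac{m^2}{\lambda^2}+\frac34\ln\frac{\mu_R^2}{m^2}+F_\chi .\tag{11}
$$

### Real photons

With $j=p_1/(p_1\cdot k)-p/(p\cdot k)$, the emission amplitude is

$$
e\,\bar u\left[j\cdot\varepsilon^*+\frac{\not\varepsilon^*\not k}{2p_1\cdot k}\right]Yv .\tag{12}
$$

In production, and in units of $e^2$, the square of the first term is $-j^2[T-2(m^2+M^2)\,p\cdot k]$. The interference is $-2(m^2+M^2)(p\cdot k)\,j^2$. The square of the second term is $2(m^2+M^2)\,p_N\cdot k/p_1\cdot k$. Adding these and crossing, we find in both channels

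$$
\sum|\mathcal M_\gamma|^2=e^2\left[-|T|\,j^2+2(m^2+M^2)\frac{p_N\cdot k}{p_1\cdot k}\right].\tag{13}
$$

Let $s=(p_1+k)^2$, and let $\kappa_s$ and $\eta_s$ denote $\kappa$ and $\eta$ with $m^2\to s$. The angular averages in the $\ell\gamma$ rest frame are

$$
\langle-j^2\rangle=\frac{8s\,(\eta_s\coth\eta_s-1)}{(s-m^2)^2},\qquad
\left\langle\frac{p_N\cdot k}{p_1\cdot k}\right\rangle=\sigma\,\frac{m_P^2-M^2-s}{2s}.
$$

The ratio of three-body to two-body phase space is $\kappa_s(s-m^2)\,ds/(16\pi^2\kappa s)$. Hence, for $m^2<s<(m_P-M)^2$,

$$
\frac1{\Gamma^{(0)}}\frac{d\Gamma}{ds}=\frac\alpha\pi\,\frac{\kappa_s}{\kappa}
\left[\frac{2(\eta_s\coth\eta_s-1)}{s-m^2}+\frac{(m^2+M^2)(s-m^2)(m_P^2-M^2-s)}{4Ts^2}\right].\tag{14}
$$

We split the integral at $s-m^2=s_c\to0$. Below the cut, the photon energy in the lepton rest frame is less than $s_c/2m$. The standard soft integral [16] gives

$$
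F_S=2(\eta\coth\eta-1)\ln\frac{s_c}{m\lambda}+1+\coth\eta\,\big[\eta+2\psi(\eta)-2\eta\ln(2\sinh\eta)\big].\tag{15}
$$

Above the cut, set $s=m_P^2+M^2-2m_PM\cosh x$ with $0\le x<\xi$. Then

$$
\kappa_s=2m_PM\sinh x,\qquad e^{2\eta_s}=\frac{m_P-Me^{-\sigma x}}{m_P-Me^{\sigma x}},\qquad
\kappa_s\coth\eta_s=\kappa\coth\eta+\sigma(s-m^2).
$$

Five of the required integrals are elementary:

$$
\begin{gathered}
\int\eta_s\,ds=\sigma\left(\frac\kappa2-M^2\xi\right)-m^2\eta,\qquad
\int\frac{\kappa_s\,ds}{s-m^2}=\kappa\ln\frac{\kappa^2}{m_PMs_c}-\kappa-\Sigma\xi,\\
\int\kappa_s\,ds=\frac{\kappa\Sigma}2-2m_P^2M^2\xi,\qquad
\int\frac{\kappa_s\,ds}{s}=-\kappa-2M^2\xi+2\sigma(m_P^2-M^2)\eta,\\
\int\frac{\kappa_s\,ds}{s^2}=\frac{\kappa}{m^2}-\frac{2M^2\xi+2\sigma(m_P^2+M^2)\eta}{m_P^2-M^2}.
\end{gathered}
$$

The last three combine into $\int\kappa_s(s-m^2)(m_P^2-M^2-s)\,ds/s^2=\mathcal G$.

The sixth integral is $\int\eta_s\,ds/(s-m^2)=I-\eta\ln s_c$. To find $I$, integrate by parts, extend the even integrand to $-\xi<x<\xi$, and set $w=\sigma(m_P-Me^x)$. With $w_\pm=me^{\pm\eta}$,

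$$
I=\frac12\int_{w_-}^{w_+}\frac{dw}{w}\ln\frac{m_P(w-w_-)(w_+-w)}{m_P-\sigma w}
=2\eta\ln m+2\psi(\eta)+\frac12\left[{\rm Li}_2\Big(\frac{\sigma w_+}{m_P}\Big)-{\rm Li}_2\Big(\frac{\sigma w_-}{m_P}\Big)\right].
$$

The square bracket equals $2[\psi(\zeta)-\psi(\eta)-\sigma\psi(\xi)+\sigma\xi\ln(m/m_P)]$. To see this, fix $\eta$ and use $m/m_P=\sinh\xi/\sinh\zeta$. Both expressions vanish at $\xi=0$, and both have the derivative $2\sigma\xi\,\partial_\xi\ln(m/m_P)$. The hard-photon contribution is thus

$$
\begin{aligned}
F_H={}&2\coth\eta\left[\eta\ln\frac{m^2}{s_c}+\psi(\eta)+\psi(\zeta)-\sigma\psi(\xi)+\sigma\xi\ln\frac{\sinh\xi}{\sinh\zeta}\right]+3\\
&+\frac2\kappa\big[(m_P^2-m^2)\xi-\sigma m^2\eta\big]-2\ln\frac{\kappa^2}{m_PMs_c}+\frac{(m^2+M^2)\,\mathcal G}{4\kappa T}.
\end{aligned}\tag{16}
$$

In $F_V+F_S+F_H$, both $\lambda$ and $s_c$ cancel. Using $\kappa/(mM)=2\sinh\zeta$ and $\zeta=\eta+\sigma\xi$, the sum is Eq. (7).

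### Limits and checks

For $M\to0$, Eq. (7) reduces to

$$
F_+=F_0(m/m_P)+1+\frac34\ln\frac{\mu_R^2}{m_P^2}-\frac32\ln\frac{\Lambda^2}{m_P^2},
$$

where

$$
F_0(y)=3\ln y+\frac{13-19y^2}{8(1-y^2)}-\frac{(8-5y^2)\,y^2\ln y}{2(1-y^2)^2}-2\ln(1-y^2)
-2\,\frac{1+y^2}{1-y^2}\Big[\ln y\ln(1-y^2)+{\rm Li}_2(1-y^2)\Big].
$$

This is Kinoshita's function [9]. It reproduces the known point-like corrections to the SM $e/\mu$ ratios, $-3.929\%$ for pions and $-3.786\%$ for kaons [11].

For $m\to0$ at fixed $M$, the coefficients of $\ln m$ in Eq. (7) add up to $-2+4-\frac32-\frac12=0$. This is required by the Kinoshita–Lee–Nauenberg theorem, since the coupling is now $M$. Define $r=M^2/m_P^2$ in production, $r=m_P^2/M^2$ in decay, and $B(r)=2{\rm Li}_2(r)+\ln r\ln(1-r)$. Then

$$
\begin{aligned}
F_+&=\frac34\ln\frac{\mu_R^2}{m_P^2}-\frac{\pi^2}3-B(r)-\frac32\ln(1-r)-\frac{r(4-3r)\ln r}{4(1-r)^2}+\frac{27-29r}{8(1-r)},\\
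F_-&=\frac34\ln\frac{\mu_R^2}{M^2}+B(r)-\frac32\ln(1-r)-\frac{r(2-3r)\ln r}{4(1-r)^2}+\frac{29-27r}{8(1-r)}.
\end{aligned}\tag{17}
$$

At $r=0$ these give two further checks, one for each channel. The constant in $F_+$ is $27/8-\pi^2/3$. Multiplied by the color factor $4/3$, it is the QCD correction $9/2-4\pi^2/9$ to scalar leptoquark decay [17]. The constant in $F_-$ is $29/8$, which is the gauge correction to the decay of a very heavy neutrino into a lepton and a Higgs doublet [18].

At the decay threshold, the only singular term is $\frac\alpha\pi\,\pi^2\coth\eta=\pi\alpha/v$, where $v=\tanh\eta$ is the relative velocity. This is the Coulomb attraction of the final pair. Very close to threshold, $1+\pi\alpha/v$ should be replaced by the Sommerfeld factor $X/(1-e^{-X})$, with $X=2\pi\alpha/v$.

## 3 DUNE near detector event rates

We apply these results to the chain $K\to\ell N$, $N\to\ell\pi$. As in Ref. [2], we take one HNL that mixes with a single flavor and a constant signal efficiency. At the smallest accessible mixings, the HNL decay length far exceeds the baseline. The number of events is then proportional to the product of the two partial widths and a geometric weight $A$. This weight is the average path length in the detector multiplied by $M/|\vec p_N|$.

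Photon emission also changes the HNL momentum. Since the kaon has no spin, a radiative event acts on the flux like a two-body decay with lepton mass $\sqrt s$, and has weight $A(s)$. Relative to the tree-level prediction, the event rate is

$$
\frac{N_{\rm ev}}{N_{\rm ev}^{(0)}}=1+\delta_K+\delta_\pi+\frac\alpha\pi\big(\Delta_+^K+\Delta_-^\pi\big)+\delta_A,\qquad
\delta_A=\int\frac{ds}{\Gamma^{(0)}}\frac{d\Gamma}{ds}\left[\frac{A(s)}{A(m^2)}-1\right].\tag{18}
$$

Here $\delta_\pi=1.76(21)\%$ and $\delta_K=1.07(21)\%$ are the SM corrections to $P\to\mu\nu(\gamma)$, relative to the tree formula with QCD decay constants [19]. Table 1 lists values of the closed formulas. No simulation is involved.

| $M$ (MeV) | 150 | 250 | 300 | 350 | 450 |
|---|---|---|---|---|---|
| $\frac\alpha\pi\Delta_+$, $K\to eN$ | 1.24 | 1.23 | 1.24 | 1.26 | 1.45 |
| $\frac\alpha\pi\Delta_+$, $K\to\mu N$ | 0.82 | 1.01 | 1.07 | 1.15 | – |
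| $\frac\alpha\pi\Delta_-$, $N\to e\pi$ | 3.37 | 2.19 | 2.00 | 1.87 | 1.69 |
| $\frac\alpha\pi\Delta_-$, $N\to\mu\pi$ | – | 7.49 | 3.11 | 2.50 | 2.01 |
| Event rate, electron mixing | 7.4 | 6.3 | 6.1 | 6.0 | 6.0 |
| Event rate, muon mixing | – | 11.3 | 7.0 | 6.5 | – |

*Table 1. Corrections in percent, for $\Lambda=0.55$ GeV. The electron rows use Eq. (17). The last two rows are $N_{\rm ev}/N_{\rm ev}^{(0)}-1$ without $\delta_A$. At $\mu_R=m_P$, the normalization $F_+(m_P,m_\mu,0)$ is $-4.695$ for pions and $-5.311$ for kaons.*

The term $\delta_A$ can be bounded in the limit of a well-focused beam and a small on-axis detector. Let the kaon move along the axis with rapidity $y>\xi$, and let the HNL have rapidity $x$ in the kaon frame. Forward and backward emission give laboratory momenta $p_\pm=M\sinh(y\pm x)$. Each has a solid-angle Jacobian $p_\pm^2/(M\sinh x)^2$ and a decay probability proportional to $1/p_\pm$. Their sum gives $A\propto\cosh x/\sinh^2x$ for any kaon spectrum. Inserting Eq. (14),

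$$
\delta_A=\frac{\alpha}{\pi\sinh\xi}\int_0^\xi dx\left(\cosh x+\frac1{\cosh\xi}\right)
\left[2(\eta_s\coth\eta_s-1)+\frac{(m^2+M^2)(s-m^2)^2(m_P^2-M^2-s)}{4Ts^2}\right].
$$

The integrand is positive, and its first factor is at most $2\cosh x$. The last term is at most $1/4$, because $T\ge(m^2+M^2)(m_P^2-m^2-M^2)$. Since $m_P\ge Me^\xi$,

$$
2(\eta_s\coth\eta_s-1)\le2\eta_s\le\ln\frac{\sinh\frac12(\xi+x)}{\sinh\frac12(\xi-x)}-x .
$$

The average of the right side with weight $\cosh x/\sinh\xi$ is $2\ln(1+e^{-\xi})+\tanh(\xi/2)$, which decreases from its value $2\ln2$ at $\xi=0$. In this limit, therefore, for all masses,

$$
0\le\delta_A\le\frac\alpha\pi\left(4\ln2+\frac12\right)=0.76\%.\tag{19}
$$

For the actual geometry, $\delta_A$ requires the tree-level beam simulation to be evaluated at different recoil masses, which we have not done.

The smallest accessible $|U_{\ell4}|^2$ scales as the inverse square root of the rate. Table 1 thus lowers the reach of this channel by 3–5% relative to tree-level studies such as Refs. [3,20]. These figures include the radiative tail. For analyses that cut on photons or on the $\ell\pi$ mass, Eqs. (10) and (12) provide the amplitudes with full spin dependence.

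Our result also affects limits normalized to $P\to e\nu$. Let $\bar\rho$ be Shrock's kinematic factor [8], and let $\phi(r)=F_+(r)-F_+(0)$ be taken from Eq. (17). For $M\gg m_e$, the two limits of Section 2 give

$$
\frac{\Gamma(P\to eN(\gamma))}{\Gamma(P\to e\nu(\gamma))}=|U_{e4}|^2\,\bar\rho
\left[1+\frac\alpha\pi\left(3\ln\frac{\Lambda}{m_e}+\frac34+\phi(r)\right)\right].\tag{20}
$$

The first two terms give $+5.0\%$ for both pions and kaons, while $|\phi|<0.1$ at the tabulated masses up to 350 MeV. The large logarithm belongs to the coupling $\hat m$, which controls $P\to e\nu$ but not $P\to eN$. It therefore cannot cancel in the ratio.

We finally estimate the uncertainties. Since $\partial\Delta_\sigma/\partial\ln\Lambda=3(1-m^2\Sigma/T)$, a 10% change in $\Lambda$ moves each width in Table 1 by at most about 0.1%. The omitted chiral terms scale as $(\alpha/\pi)\,m_K^2/m_\rho^2\simeq0.1\%$, which matches their known size in the SM [11]. We assign 0.3% to each width. This is a power-counting estimate and not a bound.

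As is customary for $K\to e\nu$, the widths exclude the square of the structure-dependent emission amplitude. That contribution is not helicity suppressed, and it should be added for electron mixing with $M\lesssim20$ MeV.

## 4 Conclusions

We have extended the operator coupling an HNL to a charged pion or kaon to one loop in QED. The lepton mass in the tree-level vertex is replaced by a running mass, at a scale fixed by the $V-A$ spectral function. Production and decay widths then follow in closed form from the measured muonic width of the meson, with an estimated uncertainty of 0.3%.

The corrections are considerably larger than this uncertainty. They raise the ratio of $P\to eN$ to $P\to e\nu$ by 5%, and the $\ell\pi$ event rate at DUNE by 6–11% at the masses considered. The calculation covers HNLs below the kaon mass, where DUNE approaches the seesaw prediction. It does not cover production from charm or $\tau$ decays, three-body production, or the other HNL decay channels.
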